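\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\def\S{\mathfrak{S}}
\def\I{\mathbf{I}}
\def\DES{\mathrm{DES}}\def\VID{\mathrm{VID}}\def\LMA{\mathrm{LMA}}
\def\LMI{\mathrm{LMI}}\def\RMA{\mathrm{RMA}}\def\RMI{\mathrm{RMI}}
\def\ASC{\mathrm{ASC}}\def\DIST{\mathrm{DIST}}\def\ZERO{\mathrm{ZERO}}
\def\EMA{\mathrm{EMA}}\def\EXPO{\mathrm{EXPO}}
\def\des{\mathrm{des}}\def\ides{\mathrm{ides}}\def\lma{\mathrm{lma}}
\def\lmi{\mathrm{lmi}}\def\rma{\mathrm{rma}}\def\rmi{\mathrm{rmi}}
\def\asc{\mathrm{asc}}\def\dist{\mathrm{dist}}\def\zero{\mathrm{zero}}
\def\ema{\mathrm{ema}}\def\expo{\mathrm{expo}}
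\def\cX{\mathcal{X}}\def\cY{\mathcal{Y}}\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}\def\cZ{\mathcal{Z}}\def\cC{\mathcal{C}}\def\cF{\mathcal{F}}
\def\gap{{\diamond}}
\def\lf{\mathsf{L}}\def\rt{\mathsf{R}}

\begin{document}

\title[The unrestricted sextuple equidistribution]{A sextuple equidistribution on all permutations and its symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Kim found a bijection from $021$-avoiding inversion sequences to $(2413,4213)$-avoiding permutations that transports six set-valued statistics. Baril and Vajnovszki transported five of them with no pattern restriction. We extend the sixth statistic and give an explicit bijection from all inversion sequences to all permutations that transports all six. It restricts to infinitely many pairs of pattern classes, including that of Lin and Kim. We also compute the joint distribution of the six numerical statistics and show that it has three independent symmetries. This proves and strengthens a conjecture of Jin and Schlosser.
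\end{abstract}

\maketitle

\section{Introduction}

An {\em inversion sequence} of length $n$ is a member of
$$
\I_n:=\{(e_1,\ldots,e_n)\in\Z^n: 0\leq e_i<i\}.
$$
These sequences are equinumerous with the set $\S_n$ of permutations of $[n]:=\{1,\ldots,n\}$, and one may ask how many statistics a single bijection can carry from one set to the other. We consider the following sets of positions. For $\pi\in\S_n$:
\begin{itemize}
\item $\DES(\pi):=\{i<n:\pi_i>\pi_{i+1}\}$;
\item $\VID(\pi):=\{i:\pi_j=\pi_i+1\text{ for some }j<i\}$;
\item $\LMA(\pi)$ and $\LMI(\pi)$, the positions of the left-to-right maxima and minima;
\item $\RMA(\pi)$ and $\RMI(\pi)$, the positions of the right-to-left maxima and minima.
\end{itemize}
Letters of the last four kinds are called {\em records}. For $e\in\I_n$:
\begin{itemize}
\item $\ASC(e):=\{i<n:e_i<e_{i+1}\}$;
\item $\DIST(e):=\{i:e_i>0\text{ and }e_j\neq e_i\text{ for all }j>i\}$;
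\item $\ZERO(e):=\{i:e_i=0\}$ and $\EMA(e):=\{i:e_i=i-1\}$;
\item $\RMI(e):=\{i:e_i<e_j\text{ for all }j>i\}$.
\end{itemize}
Lower case names denote cardinalities, except that we write $\ides(\pi)$ for $|\VID(\pi)|=\des(\pi^{-1})$.

Foata~\cite{fo} proved that $(\dist,\ASC)$ and $(\ides,\DES)$ are equidistributed; see also Aas~\cite{aas}. His theorem has two incomparable extensions. As usual, $\mathcal W(p_1,\ldots,p_r)$ denotes the set of words in $\mathcal W$ having no subsequence order isomorphic to one of $p_1,\ldots,p_r$.

\begin{theorem}[Baril and Vajnovszki~\cite{bv}]\label{thm:bv}
There is a bijection $\I_n\to\S_n$ that takes $(\DIST,\ASC,\ZERO,\EMA,\RMI)$ to $(\VID,\DES,\LMA,\LMI,\RMA)$.
\end{theorem}

\begin{theorem}[Lin and Kim~\cite{lk}]\label{thm:lk}
There is a bijection $\I_n(021)\to\S_n(2413,4213)$ that does the same and also takes the set $\EXPO$ of exposed positions to $\RMI$.
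\end{theorem}

The second theorem accounts for all four kinds of records, but only on a class of exponential size. The code of Baril and Vajnovszki restricts to the same two classes, but does not match $\EXPO$ with $\RMI$ there~\cite{lk,lk2}. Our first aim is to remove the pattern restriction from Theorem~\ref{thm:lk}. Exposed positions were defined in~\cite{lk} only on $\I_n(021)$, so we begin by extending them.

\begin{Def}\label{def:expo}
For $e\in\I_n$ put $d_i:=\max\{e_1,\ldots,e_i\}$, and define
\begin{align*}
\cC(e)&:=\{i:\ e_a\geq e_b>e_i\text{ for some }a<i<b\},\\
\EXPO(e)&:=\{i\notin\cC(e):\ i-d_i<j-d_j\text{ for all }j>i\}.
\end{align*}
\end{Def}

If $e$ avoids $021$, then its positive entries weakly increase. In that case $d_1\cdots d_n$ is the outline of~\cite{lk}, and the condition $e_a\geq e_b>e_i$ says that $e_a=e_b\ne0$ and $e_i=0$. So on $\I_n(021)$ this is exactly the statistic of Lin and Kim.

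\begin{theorem}\label{thm:main}
There is an explicit bijection $\Gamma:\I_n\to\S_n$ with the following properties.
\begin{enumerate}
\item[(i)] For every $e\in\I_n$,
$$
(\DIST,\ASC,\ZERO,\EMA,\RMI,\EXPO)e=(\VID,\DES,\LMA,\LMI,\RMA,\RMI)\Gamma(e).
$$
\item[(ii)] In every interval of positions, the largest letter of $\Gamma(e)$ stands where $e$ attains its minimum on that interval for the last time.
\item[(iii)] $\Gamma$ maps $\I_n(021)$ onto $\S_n(2413,4213)$.
\end{enumerate}
\end{theorem}

This contains Theorems~\ref{thm:bv} and~\ref{thm:lk}. Part (iii) belongs to an infinite family of restrictions, given in Theorem~\ref{thm:classes}.

Our second aim is to determine the common distribution. By Theorem~\ref{thm:main},
\begin{align*}
F_n&:=\sum_{\pi\in\S_n}s^{\ides(\pi)}t^{\des(\pi)}x^{\lma(\pi)}y^{\rmi(\pi)}u^{\lmi(\pi)}v^{\rma(\pi)}\\
&\phantom{:}=\sum_{e\in\I_n}s^{\dist(e)}t^{\asc(e)}x^{\zero(e)}y^{\expo(e)}u^{\ema(e)}v^{\rmi(e)}.
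\end{align*}
The case $x=y=u=v=1$ is due to Carlitz, Roselle and Scoville~\cite{crs}. Jin~\cite{jin} found generating functions for the cases $x=y=1$ and $y=u=1$, and noted that the case $y=1$ seemed beyond her method. The four kinds of records were counted jointly by Duchi and Poulalhon~\cite{dp} on the permutations all of whose letters are records, in partial answer to a question of Wilf. Theorem~\ref{thm:gf} below gives $\sum_nF_nz^n$ with all six variables, and it has the following consequence.

\begin{theorem}\label{thm:sym}
The polynomial $F_n$ is invariant under each of the three exchanges $s\leftrightarrow t$, $x\leftrightarrow y$ and $u\leftrightarrow v$ separately.
\end{theorem}

Taking inverses and reverse-complements explains only the products of two of these exchanges. Jin and Schlosser~\cite{js} conjectured that $\ema$ and $\rmi$ can be exchanged on $\I_n$ while $\asc$, $\zero$ and the number $n-1-\dist$ of repeated entries are kept fixed; partial progress was made in~\cite{jin}. Their conjecture is the exchange $u\leftrightarrow v$ at $y=1$.

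We describe $\Gamma$ in Section~\ref{sec:alg}, and we establish its statistics and its inverse in Section~\ref{sec:inv}. Pattern classes are treated in Section~\ref{sec:classes}. Section~\ref{sec:dist}, which can be read independently, contains the generating function and the proof of Theorem~\ref{thm:sym}. Section~\ref{sec:fin} discusses the limits of these results.

\section{The algorithm $\Gamma$}\label{sec:alg}

The map is a composition $\Gamma=\beta\circ\zeta$. The first stage changes the values of an inversion sequence and keeps their relative order. It uses the usual matching of the north steps of the Dyck path $d_1\cdots d_n$ with its east steps, as suggested by the diagonal lines in the algorithm of Lin and Kim. The second stage is the inverse of the Baril--Vajnovszki code, written as a gap insertion in the manner of Fran\c{c}on and Viennot~\cite{fv}. We need more of its properties than Theorem~\ref{thm:bv} provides, so we prove all that we use.

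\medskip
{\bf The map $\zeta$.} Let $e\in\I_n$. We construct sets $S_1,\ldots,S_n$ and an injection $\mu:[d_n]\to[n-1]$. Start with $S_1=\emptyset$. At step $i$, for $i=2,\ldots,n$:
\begin{enumerate}
\item list the members of $S_{i-1}$ in decreasing order, and append $i-1$ at the end;
\item remove the first $d_i-d_{i-1}$ members of the list and call them, in order, $\mu(d_{i-1}+1),\ldots,\mu(d_i)$;
\item let $S_i$ be the set of the remaining members.
\end{enumerate}
By induction,
\begin{equation}\label{eq:stack}
[i-1]=S_i\sqcup\mu([d_i]),\qquad |S_i|=i-1-d_i,
\end{equation}
and the list is long enough because $d_i\leq i-1$. Let $E$ be the set of positive entries of $e$, and put $E':=\mu(E)$. Define $\zeta(e)$ to be the word that is order isomorphic to $e$ and whose set of entries is $\{0\}\cup E'$. Lemma~\ref{lem:zeta} will show that $\zeta(e)\in\I_n$.

\medskip
{\bf The map $\beta$.} Let $f\in\I_n$. Say that $f_i$ {\em recurs} if $f_j=f_i$ for some $j>i$. For $0\leq i\leq n$ put
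$$
\Lambda_i:=\{i\}\cup\{f_j: j>i,\ f_j<i\}.
$$
Thus $\Lambda_0=\{0\}$, $\Lambda_n=\{n\}$, and the sets evolve by the following rule.
\begin{itemize}
\item[($*$)] To pass from $\Lambda_{i-1}$ to $\Lambda_i$, adjoin $i$, delete $f_i$ if it does not recur, and delete $i-1$ if it is not an entry of $f$.
\end{itemize}
We construct words $w_i$ made of the letters $1,\ldots,i$ and $|\Lambda_i|$ {\em gaps} $\gap$. The gaps of $w_i$ are labelled from left to right by the members of $\Lambda_i$ in increasing order. Start with $w_0=\gap$. At step $i$, for $i=1,\ldots,n$:
\begin{enumerate}
\item replace the gap of $w_{i-1}$ labelled $f_i$ by the letter $i$ (note that $f_i\in\Lambda_{i-1}$);
\item insert a gap just before $i$ if $f_i$ recurs;
\item insert a gap just after $i$ if $i-1$ is an entry of $f$.
\end{enumerate}
By ($*$), the resulting word $w_i$ has the right number of gaps. By induction, no two gaps are adjacent, $w_i$ ends with a gap, and $w_i$ begins with a gap if and only if $0\in\Lambda_i$. Define $\pi=\beta(f)$ by
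\begin{equation}\label{eq:wn}
w_n=\pi^{-1}(n)\,\pi^{-1}(n-1)\cdots\pi^{-1}(1)\,\gap.
\end{equation}
So $\pi_i>\pi_j$ if and only if $i$ is placed to the left of $j$.

\begin{example}
Let $e=(0,0,0,0,3,2,3,4)$, which contains $021$. Here $\cC(e)=\{6\}$ and $\EXPO(e)=\{1,5,8\}$. The lists at steps $5$ and $8$ are $(3,2,1,4)$ and $(6,5,4,7)$, so $\mu$ sends $1,2,3,4$ to $3,2,1,6$. From $E=\{2,3,4\}$ we get $E'=\{1,2,6\}$ and $\zeta(e)=(0,0,0,0,2,1,2,6)$. The words $w_1,\ldots,w_8$ are
\begin{gather*}
\gap1\gap,\qquad \gap2\gap1\gap,\qquad \gap3\gap2\gap1\gap,\qquad 43\gap2\gap1\gap,\\
43\gap2\gap51\gap,\qquad 4362\gap51\gap,\qquad 43627\gap51\gap,\qquad 43627851\gap.
\end{gather*}
Hence $\Gamma(e)=15782643$, whose right-to-left minima are in positions $1,5,8$.
\end{example}

\section{The inverse algorithm $\Gamma^{-1}$}\label{sec:inv}

We first follow the statistics through the two stages, and then invert each stage.

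\begin{lemma}\label{lem:beta}
Let $f\in\I_n$ and $\pi=\beta(f)$.
\begin{enumerate}
\item The gaps of $w_i$ to the left of $i$ are those with labels at most $f_i$.
\item For $i<j$, we have $\pi_i>\max\{\pi_{i+1},\ldots,\pi_j\}$ if and only if $f_i<\min\{f_{i+1},\ldots,f_j\}$.
\item $(\DIST,\ZERO,\EMA)f=(\VID,\LMA,\LMI)\pi$.
\item $i\in\RMI(\pi)$ if and only if $i\geq\max\EMA(f)$ and no $j>i$ satisfies $f_i<f_j<i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The sets $\Lambda_{i-1}$ and $\Lambda_i$ have the same members below $f_i$, and a gap is inserted just before $i$ exactly when $f_i\in\Lambda_i$.

(2) Let $k>i$, and suppose that the gaps of $w_{k-1}$ to the left of $i$ are those with labels at most $f_i$. By (1) this holds for $k=i+1$. Then $\pi_k<\pi_i$ if and only if $f_k>f_i$. When these inequalities hold, step $k$ changes neither the gaps to the left of $i$ nor the labels up to $f_i$, since $f_k$, $k-1$ and $k$ all exceed $f_i$. So the supposition holds for $k+1$, and (2) follows by induction.

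(3) The letter $i$ is placed to the left of all smaller letters exactly when it fills a gap at the beginning of $w_{i-1}$, that is, when $f_i=0$. It is placed to the right of all of them exactly when it fills the final gap, that is, when $f_i=i-1$. Finally, $i\in\VID(\pi)$ means that $i$ directly follows a smaller letter in $w_n$, or equivalently in $w_i$. This happens exactly when $f_i\neq0$ and $f_i$ does not recur.

(4) We have $i\in\RMI(\pi)$ if and only if no gap of $w_i$ to the right of $i$ is ever filled. Every nonfinal gap is eventually filled. By (1), there is a nonfinal gap to the right of $i$ exactly when $f_i<f_j<i$ for some $j>i$. The final gap of $w_i$ is filled exactly when $f_j=j-1$ for some $j>i$.
\end{proof}

The purpose of $\zeta$ is to turn exposure into the condition in (4).

\begin{lemma}\label{lem:zeta}
Let $e\in\I_n$ and $f=\zeta(e)$. Then $f\in\I_n$ and $\EMA(f)=\EMA(e)$. Moreover, $i\in\EXPO(e)$ if and only if $i\geq\max\EMA(f)$ and no $j>i$ satisfies $f_i<f_j<i$.
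\end{lemma}
\begin{proof}
Put $d'_i:=\max\{f_1,\ldots,f_i\}$ and $k_i:=|E\cap[d_i]|$. Since $e$ and $f$ are order isomorphic, $d_i'$ is the $k_i$-th smallest member of $E'$, or $0$ if $k_i=0$. By~\eqref{eq:stack}, we have $|E'\cap[i-1]|=k_i+|E'\cap S_i|$. Hence $d'_i\leq i-1$, so that $f\in\I_n$, and
\begin{equation}\label{eq:count}
|\{m\in E':d'_i<m<i\}|=|E'\cap S_i|.
\end{equation}

Let $i\geq2$. By~\eqref{eq:count}, $f_i=i-1$ if and only if $i-1\in E'$ and $E'\cap S_i=\emptyset$. If $e_i=i-1$, then step $i$ removes the whole list, so $S_i=\emptyset$ and $i-1=\mu(e_i)\in E'$. Otherwise $i-1\in S_i$, and the two conditions cannot both hold. Therefore $\EMA(f)=\EMA(e)$.

Write $h_i:=i-d_i\geq1$ and $p:=\max\EMA(e)$. As $h_p=1$, no position before $p$ is exposed. Let $i\geq p$. We claim that
\begin{equation}\label{eq:claim}
E'\cap S_i=\emptyset\iff h_j>h_i\text{ for all }j>i.
\end{equation}
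For $j>i$ we have $h_j\geq2$, so $S_j$ consists of $j-1$ and the $h_j-2$ smallest members of $S_{j-1}$. As long as $S_i\subseteq S_{j-1}$, the members of $S_i$ are the $h_i-1$ smallest members of $S_{j-1}$. So if $h_j>h_i$ for all $j>i$, then no member of $S_i$ is ever removed, and $E'\cap S_i=\emptyset$. Otherwise take the least $j>i$ with $h_j\leq h_i$. Step $j$ removes a member of $S_i$, so the last number it removes, namely $\mu(d_j)$, lies in $S_i$. It also lies in $E'$, because $d_j\in E$. This proves~\eqref{eq:claim}.

Now some $j>i$ satisfies $f_i<f_j\leq d'_i$ if and only if $i\in\cC(f)=\cC(e)$. Entries of $f$ larger than $d_i'$ occur only after position $i$. Hence, by~\eqref{eq:count}, some $j>i$ satisfies $d'_i<f_j<i$ if and only if $E'\cap S_i\neq\emptyset$. Together with~\eqref{eq:claim}, this gives the last assertion.
\end{proof}

{\bf The algorithm $\Gamma^{-1}$.} Suppose that $\pi=\beta(f)$ and $f=\zeta(e)$. We recover $e$ from $\pi$ in two stages.
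\begin{enumerate}
\item[(I)] Form $w_n$ by~\eqref{eq:wn}. Obtain each $w_i$ from $w_n$ by replacing the letters larger than $i$ by gaps and merging adjacent gaps. Start with $\Lambda_0=\{0\}$. Once $\Lambda_{i-1}$ is known, $f_i$ is the label of the gap of $w_{i-1}$ that receives $i$. The neighbours of $i$ in $w_i$ show whether $f_i$ recurs and whether $i-1$ is an entry of $f$, so ($*$) gives $\Lambda_i$. This recovers $f$.
\item[(II)] Read off $E'$ and the numbers $k_i=|E'\cap[d_i']|$ from $f$. Repeat the construction of the sets $S_i$, removing at step $i$ the shortest initial segment of the list that contains $k_i-k_{i-1}$ members of $E'$. The segment removed by $\zeta$ contains this many members of $E'$, and it is empty or ends with one of them. So the two segments agree. This recovers $\mu$, hence $E=\mu^{-1}(E')$, and hence $e$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
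We have just seen that $\Gamma$ is injective, and $|\I_n|=|\S_n|$. The statistics $\DIST$, $\ASC$, $\ZERO$ and $\RMI$ depend only on the relative order of the entries, so $\zeta$ preserves them. Part (i) now follows from Lemmas~\ref{lem:beta} and~\ref{lem:zeta}, where Lemma~\ref{lem:beta}(2) is used with $j=i+1$ and with $j=n$.

In an interval of positions ending at $j$, the largest letter of $\pi$ is at the first position $i$ such that $\pi_i>\pi_k$ for all $k$ with $i<k\leq j$. The last minimum of $e$ is at the first position $i$ such that $e_i<e_k$ for all these $k$. So (ii) also follows from Lemma~\ref{lem:beta}(2).
\end{proof}

\section{Restrictions to pattern classes}\label{sec:classes}

Let $\omega=\omega_1\cdots\omega_m$ be a word in which the letters $\lf$ and $\rt$ alternate, with $k\geq1$ letters $\rt$. Let $\Pi_\omega$ be the set of permutations of $[m+1]$ in which, for every $j\in[m]$, the letter $j+1$ is to the left of $1$ if $\omega_j=\lf$ and to the right of $1$ if $\omega_j=\rt$. For $e\in\I_n$, obtain $N_i^\omega(e)$ from the set
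$$
N_i(e):=\{e_j:j>i,\ e_j\leq e_i\}
$$
by discarding $e_i$ if $\omega_1=\lf$ and discarding $0$ if $\omega_m=\lf$. Let $\I_n^\omega$ be the set of $e\in\I_n$ with $|N_i^\omega(e)|<k$ for all $i$. Here are some instances.
$$
\begin{array}{c|c|c}
\omega&\I_n^\omega&\Pi_\omega\\\hline
\lf\rt\lf&\I_n(021)&2413,\ 4213\\
\rt\lf\rt&\I_n(101,110,201,210)&3124,\ 3142\\
\lf\rt\lf\rt&\I_n(201,210)&24135,\ 24153,\ 42135,\ 42153\\
\rt\lf\rt\lf&\I_n(0212,0221,0312,0321)&35124,\ 35142,\ 53124,\ 53142
\end{array}
$$
The restriction of the Baril--Vajnovszki code, with its five statistics, was studied for the first two rows in~\cite{lk2} and for the third in~\cite{cl}.

\begin{theorem}\label{thm:classes}
For every such $\omega$, the bijection $\Gamma$ maps $\I_n^\omega$ onto $\S_n(\Pi_\omega)$. In particular, the sextuple equidistribution holds between these two classes.
\end{theorem}
\begin{proof}
Let $f=\zeta(e)$ and $\pi=\beta(f)$, and fix $i$. Form a word $\theta$ by writing, for each of the values $\pi_i+1,\ldots,n$ in turn, $\lf$ if it is to the left of $\pi_i$ in $\pi$ and $\rt$ otherwise. Then $\pi_i$ is the smallest letter of an occurrence of a pattern from $\Pi_\omega$ if and only if $\omega$ is a subsequence of $\theta$. Since $\omega$ alternates, this means that $\theta$ has at least $k$ maximal runs of $\rt$'s, where a run that begins $\theta$ is not counted if $\omega_1=\lf$, and a run that ends $\theta$ is not counted if $\omega_m=\lf$.

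By~\eqref{eq:wn}, the runs of $\rt$'s correspond to the gaps of $w_i$ to the left of $i$, read from right to left. By Lemma~\ref{lem:beta}(1), their labels form the set $N_i(f)$. A run begins $\theta$ exactly when its label is $f_i$, and it ends $\theta$ exactly when its label is $0$. So the number of counted runs is $|N_i^\omega(f)|$. This equals $|N_i^\omega(e)|$, because $e$ and $f$ are order isomorphic and both have minimum $0$.
\end{proof}

The case $\omega=\lf\rt\lf$ is Theorem~\ref{thm:main}(iii), so the proof of that theorem is complete.

\section{The distribution of the sextuple}\label{sec:dist}

We work in $\mathbb{Q}[x,y,u,v][[s,t,z]]$ and its field of fractions. Throughout,
$$
q:=1-z,\qquad \kappa:=(1-s)(1-t),\qquad (\xi;q)_k:=\prod_{j=0}^{k-1}(1-\xi q^j).
$$
Put $p_k(x):=\prod_{j=0}^{k-1}(xz-1+q^j)$, which is divisible by $z^k$, and
$$
C_k(x):=q^{1-k-\binom k2}p_k(x),\quad D_k(x):=q^{\binom k2-k}p_k(x),\quad
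W_a(k,l):=[t^a]\frac{(qt)^l}{(tq^{1-k};q)_{k+l}}.
$$
Define
\begin{align}
\Sigma_{a,b}&:=\sum_{k,k',l,l'\geq0}C_k(x)C_{k'}(y)D_l(u)D_{l'}(v)\,W_a(k,l')W_a(k',l)W_b(k,l)W_b(k',l'),\label{eq:Sigma}\\
G(z)&:=xyuv\biggl(\sum_{a,b\geq0}\frac{t^as^b\,\Sigma_{a,b}}{q^{(a+1)(b+1)}}-\frac q{1-xz}-\frac q{1-yz}+q\biggr),\label{eq:G}
\end{align}
and $H:=G(\kappa z)/\kappa$, where the substitution also applies to the $z$ in $q$. A variable in a subscript of $G$ or $H$ means that we take the coefficient of its first power. For instance, $H_{uv}=[u^1v^1]H$.

\begin{theorem}[Sextuple distribution]\label{thm:gf}
Let $I(u):=xyz\,H_v/H_{uv}$ and $J(x):=uvz\,H_y/H_{xy}$. Then
\begin{equation}\label{eq:F}
\sum_{n\geq1}F_nz^n=xyuvz+H-\frac{H_uH_v}{H_{uv}}-\frac{H_xH_y}{H_{xy}}+\frac{I(u)I(v)}{1-I(1)}+\frac{st\,J(x)J(y)}{1-st\,J(1)}.
\end{equation}
\end{theorem}

The records of a permutation form four monotone chains around its diagram. We shall see that $G$ counts such quadruples of chains when opposite chains are allowed to cross, and that the crossing quadruples factor at their first crossing. Allowing self-intersections and then removing them is a familiar device in the enumeration of convex polygons; see for example~\cite{bg}.

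\subsection{Configurations and frames}

A {\em cell} is a member $P=(P_1,P_2)$ of $\Z^2$, with column $P_1$ and row $P_2$. We order $\mathbb R^2$ componentwise. If $P_1<P_1'$ and $P_2>P_2'$, we say that $P$ is {\em northwest} of $P'$ and that $P'$ is {\em southeast} of $P$.

A {\em configuration} is a finite nonempty multiset of cells, up to translation. Its members are called {\em points}, and its {\em box} $[0,a]\times[0,b]$ is the smallest rectangle containing them. Number its $n$ points lexicographically by (column, row), and again by (row, column), ordering the copies of a cell in the same way both times. Sending the first number to the second defines a permutation $\pi$. The {\em weight} of the configuration is $t^as^bz^nx^{\lma(\pi)}y^{\rmi(\pi)}u^{\lmi(\pi)}v^{\rma(\pi)}$.

This is the standard encoding of descents and inverse descents~\cite{gg}. A configuration with a given permutation $\pi$ is specified by the sorted lists of the columns and of the rows of its points. These are arbitrary weakly increasing lists starting at $0$ that increase strictly at the descents of $\pi$ and of $\pi^{-1}$, respectively. So the sum of $t^as^b$ over them is $t^{\des(\pi)}s^{\ides(\pi)}/\kappa^{n-1}$. Consequently, if a set of permutations contributes $K(z)$ to $\sum_n F_nz^n$, then its configurations have total weight
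\begin{equation}\label{eq:hat}
\widehat K(z):=\kappa K(z/\kappa).
\end{equation}
The left-to-right maxima are the points with no point to their northwest, and the right-to-left minima are the points with no point to their southeast. The left-to-right minima are the first copies of the minimal cells, and the right-to-left maxima are the last copies of the maximal cells.

A {\em chain} $X$ is a sequence of $|X|\geq1$ cells. It is {\em rising} if each term is at most the next one (repetitions are allowed), {\em falling} if each term is northwest of the next one, and {\em trivial} if $|X|=1$.

\begin{Def}[Frames]
A {\em frame} in the box $[0,a]\times[0,b]$ is a quadruple $\Phi=(X,Y,U,V)$ of chains in the box such that, for some cells $L,R,B,T$ with $L_1=0$, $R_1=a$, $B_2=0$ and $T_2=b$,
\begin{itemize}
\item $X$ rises from $L$ to $T$, and $Y$ rises from $B$ to $R$;
\item $U$ falls from $L$ to $B$, and $V$ falls from $T$ to $R$.
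\end{itemize}
Its four {\em regions} are the following sets of cells of the box:
\begin{align*}
\cX&:=\{P:\ L\leq P\leq T,\text{ and no term of $X$ is northwest of $P$}\},\\
\cY&:=\{P:\ B\leq P\leq R,\text{ and no term of $Y$ is southeast of $P$}\},\\
\cU&:=\{P:\text{ no term of $U$ is $\leq P$}\},\qquad
\cV:=\{P:\text{ no term of $V$ is $\geq P$}\}.
\end{align*}
For a cell $P$ of the box, let $\alpha(P)$ be $1$ minus the number of regions containing $P$. Call $P$ {\em free} if $\alpha(P)=1$. With $A(\Phi):=\sum_P\alpha(P)$, the {\em weight} of $\Phi$ is
$$
\mathrm{wt}(\Phi):=t^as^b\,x^{|X|}y^{|Y|}u^{|U|}v^{|V|}\,z^{|X|+|Y|+|U|+|V|-4}\,q^{-A(\Phi)}.
$$
\end{Def}

Frames are also taken up to translation. Every configuration has a frame: $X$, $Y$, $U$, $V$ list the cells of the records counted by $\lma$, $\rmi$, $\lmi$, $\rma$, respectively. Not every frame arises in this way.

Call a frame {\em degenerate} if one of $X,Y$ is trivial and one of $U,V$ is trivial. This forces $a=0$ or $b=0$, so both $U$ and $V$ are trivial, and then $a=b=0$ and $A(\Phi)=-1$. Hence the degenerate frames have total weight
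\begin{equation}\label{eq:deg}
xyuv\,q\Bigl(\frac1{1-xz}+\frac1{1-yz}-1\Bigr).
\end{equation}

Two sets detect crossings. Put $\cZ^+:=\cX\cap\cY$. With $\iota:=(\frac12,\frac12)$, let $\cZ^-$ be the set of $c\in\Z^2+\iota$ inside the box such that no term of $U$ is $\leq c$ and no term of $V$ is $\geq c$. If $\cZ^+\neq\emptyset$ then $B_1\leq T_1$, and if $\cZ^-\neq\emptyset$ then $T_1<B_1$. So at least one of the two sets is empty. We shall use four observations.
\begin{enumerate}
\item[(a)] We have $\cU\subseteq[0,B_1)\times[0,L_2)$ and $\cV\subseteq(T_1,a]\times(R_2,b]$. Hence $\cX\cup\cY$ is disjoint from $\cU\cup\cV$.
\item[(b)] The terms of $X$ lie in $\cX$, and every cell of the box outside $\cX\cup\cU\cup\cV$ is southeast of a term of $X$. Indeed, a cell lower than $L$ is in $\cU$ or southeast of $L$, and a cell to the right of $T$ is in $\cV$ or southeast of $T$. The analogue holds for $Y$.
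\item[(c)] If $P\in\cU$ lies in $\cV$ or is a term of $V$, then $P+\iota\in\cZ^-$. If $P\in\cV$ is a term of $U$, then $P-\iota\in\cZ^-$.
\item[(d)] A rising chain of points of a configuration is its chain of left-to-right maxima if and only if every other point is southeast of one of its terms. A falling chain of occupied cells is the chain of minimal cells if and only if every point is $\geq$ one of its terms. The analogues hold for the other two kinds of records.
\end{enumerate}

A permutation is {\em $\oplus$-decomposable} (resp.\ {\em $\ominus$-decomposable}) if it has a nonempty proper prefix whose letters are all smaller (resp.\ larger) than the remaining ones. We apply these terms to configurations as well. For length at least $2$, a letter that is both a left-to-right maximum and a right-to-left minimum makes a permutation $\oplus$-decomposable. A record of both of the other two kinds makes it $\ominus$-decomposable.

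\begin{lemma}\label{lem:cut}
A configuration with at least two points is $\oplus$-decomposable if and only if its frame has $\cZ^+\neq\emptyset$. It is $\ominus$-decomposable if and only if $\cZ^-\neq\emptyset$.
\end{lemma}
\begin{proof}
In a $\oplus$-decomposition, every point of the prefix is $\leq$ every remaining point. So the componentwise maximum of the prefix lies in $\cZ^+$. Conversely, a cell $c\in\cZ^+$ is comparable with every point, by (d). If $c$ is occupied, then a copy of it is both a left-to-right maximum and a right-to-left minimum. If not, the points $\leq c$ form the required prefix, which contains $L$ and omits $T$.

In a $\ominus$-decomposition, every point of the prefix is northwest of every remaining point. So some $c\in\Z^2+\iota$ separates the two parts, and $c\in\cZ^-$. Conversely, if $c\in\cZ^-$, then every point is northwest or southeast of $c$, with $L$ of the first kind and $R$ of the second.
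\end{proof}

\subsection{Cutting a frame}

Let $K$ be the contribution to $\sum_nF_nz^n$ of the permutations of length at least $2$ that are neither $\oplus$- nor $\ominus$-decomposable. Let $K^+$ be the contribution of all $\oplus$-indecomposable permutations, evaluated at $v=1$. Let $K^-$ be that of all $\ominus$-indecomposable permutations, evaluated at $y=1$.

\begin{lemma}\label{lem:eq}
The total weight $G^*$ of the nondegenerate frames satisfies
$$
G^*=\widehat K+\widehat{K^+}\,\frac{[u^1]G^*}{xyz}+\widehat{K^-}\,\frac{[x^1]G^*}{uvz}.
$$
\end{lemma}
\begin{proof}
We divide the nondegenerate frames $\Phi$ into three classes, one for each term. We use the fact that $q^{-m}$ counts the multisets on $m$ cells by size.

\smallskip
{\em Case 1: $\cZ^+=\cZ^-=\emptyset$.} By (a) and (c) the regions are disjoint, so $A(\Phi)$ is the number of free cells. The chains $U$ and $V$ are nontrivial, since otherwise $(0,0)$ or $(a,b)$ would lie in $\cZ^+$. Form a configuration $M$ from the terms of $X$ and $Y$, the inner terms of $U$ and $V$, and any multiset of free cells. The weights of these configurations will sum to $\mathrm{wt}(\Phi)$ once we know that each has frame $\Phi$.

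The inner terms of $U$ and $V$ are southeast of $L$ and $T$, respectively. By (b), the terms of $Y$ and the free cells are southeast of terms of $X$. The analogous statements hold with the roles of $X$ and $Y$ exchanged. By (a), (b) and (c), no point of $M$ lies in $\cU\cup\cV$. So $M$ has frame $\Phi$ by (d), and it is indecomposable in both senses by Lemma~\ref{lem:cut}.

Conversely, let $M$ be a configuration counted by $\widehat K$. Its frame belongs to this case by Lemma~\ref{lem:cut}. Only its four extreme points are records of two kinds, and its points that are not records lie in free cells by (d). So $M$ is obtained exactly once, and this case contributes $\widehat K$.

\smallskip
{\em Case 2: $\cZ^+\neq\emptyset$.} The frames with trivial $U$ belong here. They have total weight $u\,[u^1]G^*$, which corresponds to the one-point term $xyuz$ of $\widehat{K^+}$. Suppose now that $U$ is nontrivial.

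If $c,c'\in\cZ^+$ and $c$ is northwest of $c'$, then $(c_1,c'_2)\in\cZ^+$. Hence $\cZ^+$ has a least member $c$, and $c\geq(B_1,L_2)\geq(1,1)$. Write $X=X^0X^1$, where $X^0$ consists of the terms in columns less than $c_1$. Write $Y=Y^0Y^1$, where $Y^0$ consists of the terms in rows less than $c_2$. All four parts are nonempty. Let $T^0$ and $R^0$ be the last terms of $X^0$ and $Y^0$. Since $c\in\cX$, we have $T^0_2\leq c_2$. The cell $(c_1,T^0_2)$ lies in $\cZ^+$, so $T_2^0=c_2$. In the same way $R^0_1=c_1$. Thus the terms of the {\em head} $(X^0,Y^0,U)$ are $\leq c$, and those of $X^1$, $Y^1$ and $V$ are $\geq c$. The {\em tail}
$$
\Phi':=(cX^1,\ cY^1,\ c,\ V)
$$
is a nondegenerate frame with trivial third chain.

By (a) and the minimality of $c$, a cell northwest of $c$ lies only in $\cX$, and a cell southeast of $c$ lies only in $\cY$. On the cells $\geq c$, the functions $\alpha$ of $\Phi$ and $\Phi'$ agree. Each remaining cell lies in at most one region. Therefore $A(\Phi)=A(\Phi')+|\cF|$, where $\cF$ is the set of free cells $\leq c$. By (b), $\cF$ consists of the cells $\leq c$ that are southeast of a term of $X^0$, northwest of a term of $Y^0$, and $\geq$ a term of $U$. In particular it depends only on the head.

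Form $M$ from the terms of $X^0$ and $Y^0$, the inner terms of $U$, and any multiset on $\cF$. By the minimality of $c$, no term of $Y^0$ is in $\cX$ and no term of $X^0$ is in $\cY$. So (a), (b) and (d) show, as in Case 1, that the first three chains of the frame of $M$ are $X^0,Y^0,U$. A member of the set $\cZ^+$ of $M$ would belong to that of $\Phi$ and lie to the left of $c$. Hence $M$ is $\oplus$-indecomposable. Comparing exponents gives
\begin{equation}\label{eq:plus}
\mathrm{wt}(\Phi)=\frac{\mathrm{wt}(\Phi')}{xyuz}\sum_M\mathrm{wt}(M)\big|_{v=1}.
\end{equation}

Conversely, let $M$ be $\oplus$-indecomposable with at least two points. Let $X^0,Y^0,U$ be the first three chains of its frame, and let $c$ be the upper right corner of its box. Then $U$ is nontrivial, the last term $T^0$ of $X^0$ is northwest of the last term $R^0$ of $Y^0$, and $c=(R^0_1,T^0_2)$. No point belongs to both $X^0$ and $Y^0$, so by (d) the configuration $M$ has the form described above. Take any nondegenerate frame with trivial third chain, and translate it so that it reads $(cX^1,cY^1,c,V)$. Then $(X^0X^1,Y^0Y^1,U,V)$ is a frame with $c\in\cZ^+$. Suppose that $c'\in\cZ^+$, $c'\leq c$ and $c'\neq c$. If $c'_1>T^0_1$, then $c'\in\cX$ forces $c'_2=c_2$, so $c'$ is northwest of $R^0$, contrary to $c'\in\cY$. Thus $c'\leq T^0$, and likewise $c'\leq R^0$. But then $c'$ lies in the set $\cZ^+$ of $M$, which is empty. So $c$ is the least member of $\cZ^+$, and cutting returns the given head and tail. Summing~\eqref{eq:plus} now gives the rest of the second term.

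\smallskip
{\em Case 3: $\cZ^-\neq\emptyset$.} If $c\leq c'$ both lie in $\cZ^-$, then so does $(c_1,c'_2)$. Hence some $c\in\cZ^-$ is both leftmost and highest. Put $c^*:=c+(-\frac12,\frac12)$. Write $U=U^0U^1$, where $U^0$ consists of the terms higher than $c$. Write $V=V^0V^1$, where $V^0$ consists of the terms to the left of $c$. Again all four parts are nonempty.

The last term of $U^0$ lies in row $c^*_2$ and to the left of $c$. If $c_2^*=b$, this term is $L$. Otherwise the assertion follows from $c+(0,1)\notin\cZ^-$. In the same way, the last term of $V^0$ lies in column $c_1^*$ and is higher than $c$. Thus the head $(X,U^0,V^0)$ lies northwest of $c$, while $Y$, $U^1$ and $V^1$ lie southeast of $c$. The tail
$$
\Phi':=(c^*,\ Y,\ c^*U^1,\ c^*V^1)
$$
is a nondegenerate frame with trivial first chain.

The positions of those two last terms show that a cell $\leq c$ lies only in $\cU$, and a cell $\geq c$ lies only in $\cV$. The function $\alpha$ of $\Phi'$ vanishes on the top row and the left column of its box, and elsewhere it agrees with that of $\Phi$. By (a), (c) and the choice of $c$, a cell northwest of $c$ lies in at most one region. So $A(\Phi)=A(\Phi')+|\cF|$, where now $\cF$ is the set of free cells northwest of $c$. These are the cells northwest of $c$ that are southeast of a term of $X$, $\geq$ a term of $U^0$, and $\leq$ a term of $V^0$.

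Form $M$ from the terms of $X$, the terms of $U^0$ and $V^0$ other than their first ones, and any multiset on $\cF$. By (c) and the choice of $c$, no term of $V^0$ is in $\cU$ and no term of $U^0$ is in $\cV$. So by (a), (b) and (d), the first, third and fourth chains of the frame of $M$ are $X,U^0,V^0$. Its box has lower right corner $c^*$. A member of the set $\cZ^-$ of $M$ would belong to that of $\Phi$ and lie northwest of $c$. Hence $M$ is $\ominus$-indecomposable, and
\begin{equation}\label{eq:minus}
\mathrm{wt}(\Phi)=\frac{\mathrm{wt}(\Phi')}{xuvz}\sum_M\mathrm{wt}(M)\big|_{y=1}.
\end{equation}

Conversely, let $M$ be $\ominus$-indecomposable, possibly a single point. Let $X,U^0,V^0$ be the first, third and fourth chains of its frame, and let $c^*$ be the lower right corner of its box. Unless $M$ is a single point, no point is both a left-to-right minimum and a right-to-left maximum. So by (d), $M$ has the form described above. Take any nondegenerate frame with trivial first chain, and translate it so that it reads $(c^*,Y,c^*U^1,c^*V^1)$. Then $(X,Y,U^0U^1,V^0V^1)$ is a frame, and $c:=c^*+(\frac12,-\frac12)$ lies in its set $\cZ^-$. The last terms of $U^0$ and $V^0$ exclude from $\cZ^-$ everything directly above $c$ or directly to its left. A member of $\cZ^-$ northwest of $c$ would lie in the set $\cZ^-$ of $M$, which is empty. So cutting returns the given head and tail. Summing~\eqref{eq:minus} gives the third term.
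\end{proof}

\subsection{Summing over all frames}

Once $L,R,B,T$ are fixed, the four chains are independent. Put
$$
g_u(m,n):=\sum_U(uz)^{|U|-1}q^{|\cU|},\qquad h_x(m,n):=\sum_X(xz)^{|X|-1}q^{|\cX|},
$$
where $U$ falls from $(0,n)$ to $(m,0)$, $X$ rises from $(0,0)$ to $(m,n)$, and the regions are taken in $[0,m]\times[0,n]$. Define $\psi_l$ and $\phi_k$ by
$$
\sum_{m\geq0}\psi_l(m)t^m=\frac{(qt)^l}{(qt;q)_l},\qquad
\sum_{m\geq0}\phi_k(m)t^m=\frac1{(tq^{1-k};q)_k}.
$$
The two denominators multiply to $(tq^{1-k};q)_{k+l}$, so
\begin{equation}\label{eq:conv}
\sum_{m=0}^a\phi_k(m)\psi_l(a-m)=W_a(k,l).
\end{equation}

\begin{lemma}\label{lem:corner}
For $m,n\geq0$,
$$
g_u(m,n)=\sum_{l\geq0}D_l(u)\psi_l(m)\psi_l(n),\qquad
h_x(m,n)=\sum_{k\geq0}C_k(x)\phi_k(m)\phi_k(n).
$$
\end{lemma}
\begin{proof}
We use the two $q$-Chu--Vandermonde sums~\cite[(II.7), (II.6)]{gr}:
\begin{equation}\label{eq:chu}
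\sum_{k=0}^N\frac{(q^{-N};q)_k(\xi;q)_k}{(q;q)_k(\eta;q)_k}\Bigl(\frac{\eta q^N}{\xi}\Bigr)^k=\frac{(\eta/\xi;q)_N}{(\eta;q)_N}
=\xi^{-N}\sum_{k=0}^N\frac{(q^{-N};q)_k(\xi;q)_k}{(q;q)_k(\eta;q)_k}q^k.
\end{equation}

The first formula is clear for $n=0$. Let $n\geq1$ and $\gamma:=1-uz$. A step of $U$ of width $i$ that starts in row $j$ accounts for $ij$ cells of $\cU$. Hence
$$
\sum_mg_u(m,n)t^m=\frac{uz\,tq^n}{1-tq^n}\prod_{j=1}^{n-1}\Bigl(1+\frac{uz\,tq^j}{1-tq^j}\Bigr)
=\frac{uz\,tq^n}{1-qt}\cdot\frac{(\gamma qt;q)_{n-1}}{(q^2t;q)_{n-1}}.
$$
Expand the last quotient by the first sum in~\eqref{eq:chu}, with $(\xi,\eta,N)=(q/\gamma,q^2t,n-1)$, and put $l=k+1$. The result is
$$
\sum_{l=1}^nD_l(u)\,\frac{q^n(q;q)_{n-1}}{(q;q)_{l-1}(q;q)_{n-l}}\cdot\frac{(qt)^l}{(qt;q)_l}.
$$
The middle factor is $\psi_l(n)$, and $\psi_l(n)=0$ for $l=0$ and for $l>n$. This proves the first formula.

For the second, put $\gamma:=1-xz$ and $h_n(t):=\sum_mh_x(m,n)t^m$. If the second term of $X$ is $(m-m',n-n')$, then deleting the first term decreases $|\cX|$ by $(m-m')(n+1)+n-n'$. Hence
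$$
h_n(t)=q\delta_{n,0}+\frac{xz}{1-tq^{n+1}}\,r_n,\qquad\text{where }r_n:=\sum_{n'=0}^nq^{n-n'}h_{n'}(t).
$$
With $r_{-1}:=1$, this reads $r_n(\gamma-tq^{n+1})=q(1-tq^{n+1})r_{n-1}$. Therefore
\begin{equation}\label{eq:h1}
h_n(t)-q\delta_{n,0}=xz\,q^{n+1}\frac{\prod_{j=1}^n(1-tq^j)}{\prod_{j=1}^{n+1}(\gamma-tq^j)}.
\end{equation}
In the generating function of the claimed formula, the term $k=0$ is $q\delta_{n,0}$. With $Q:=1/q$, the other terms sum to
\begin{equation}\label{eq:h2}
\frac{xz}{1-t}\sum_{k\geq0}\frac{(\gamma Q;Q)_k(Q^{n+1};Q)_k}{(Q;Q)_k(tQ;Q)_k}Q^k.
\end{equation}
Both~\eqref{eq:h1} and~\eqref{eq:h2} lie in $\mathbb Q(t)[x][[z]]$. Substitute $x=1+q+\cdots+q^N$ for an integer $N\geq0$, so that $\gamma=q^{N+1}$. By the second sum in~\eqref{eq:chu} in base $Q$, the two expressions become
$$
xz\,Q^{N(n+1)}\frac{(tq^n;Q)_n}{(tq^{n-N};Q)_{n+1}}\qquad\text{and}\qquad
xz\,Q^{N(n+1)}\frac{(tq^n;Q)_N}{(t;Q)_{N+1}}.
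$$
These are equal, since both cross products of the fractions are $(tq^n;Q)_{n+N+1}$. If~\eqref{eq:h1} and~\eqref{eq:h2} differed, the first nonzero coefficient in $z$ of their difference would be a polynomial in $x$ vanishing at $x=N+1$ for every $N\geq0$. This is impossible.
\end{proof}

\begin{lemma}\label{lem:G}
We have $G^*=G$. Moreover, $G$ and $H$ are invariant under each of $s\leftrightarrow t$, $x\leftrightarrow y$ and $u\leftrightarrow v$.
\end{lemma}
\begin{proof}
We have $A(\Phi)=(a+1)(b+1)-|\cX|-|\cY|-|\cU|-|\cV|$, and a half-turn converts $Y$ and $V$ into chains like $X$ and $U$. So the frames in $[0,a]\times[0,b]$ have total weight
$$
\frac{xyuv\,t^as^b}{q^{(a+1)(b+1)}}\sum h_x(T_1,b-L_2)\,h_y(a-B_1,R_2)\,g_u(B_1,L_2)\,g_v(a-T_1,b-R_2),
$$
summed over $0\leq T_1,B_1\leq a$ and $0\leq L_2,R_2\leq b$. By Lemma~\ref{lem:corner} and~\eqref{eq:conv}, the sum is $\Sigma_{a,b}$. Subtracting~\eqref{eq:deg} gives $G^*=G$.

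Next we show that the product $W_a(k,l')W_a(k',l)W_b(k,l)W_b(k',l')$ is symmetric in $a$ and $b$. For $a\geq1$, the $q$-binomial theorem gives
$$
W_a(k,l)=q^{a-ka}(q;q)_{a+k-1}\cdot\frac1{(q;q)_{a-l}}\cdot\frac{q^{kl}}{(q;q)_{k+l-1}},
$$
where $1/(q;q)_j=0$ for $j<0$. This has the form $\rho_a(k)\sigma_a(l)\tau(k,l)$. So for $a,b\geq1$ the product equals
$$
\bigl(\rho_a(k)\rho_a(k')\sigma_a(l)\sigma_a(l')\bigr)\bigl(\rho_b(k)\rho_b(k')\sigma_b(l)\sigma_b(l')\bigr)\,\tau(k,l')\tau(k',l)\tau(k,l)\tau(k',l'),
$$
which is symmetric. If $ab=0$, then $W_0(k,l)=\delta_{l,0}$ shows that the product vanishes unless $l=l'=0$, and then the symmetry is evident. This proves the invariance of $G$ under $s\leftrightarrow t$.

Exchanging $k$ with $k'$, or $l$ with $l'$, has the same effect on the product as exchanging $a$ with $b$. So the other two invariances follow from~\eqref{eq:Sigma}. All three pass to $H$, because $\kappa$ is symmetric in $s$ and $t$.
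\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:gf} and~\ref{thm:sym}]
By Lemmas~\ref{lem:eq} and~\ref{lem:G} and by~\eqref{eq:hat},
\begin{equation}\label{eq:H}
H=K+K^+\frac{H_u}{xyz}+K^-\frac{H_x}{uvz}.
\end{equation}
The series $K$ is divisible by $v^2$, since a permutation with one right-to-left maximum ends with its largest letter. The last term is also divisible by $v^2$: indeed $v$ divides $K^-$, and $v^2$ divides $H_x$ by nondegeneracy. Taking the coefficient of $v^1$ therefore gives $H_v=K^+H_{uv}/(xyz)$. In the same way $H_y=K^-H_{xy}/(uvz)$. The series $H_{uv}=x^2y^2z^2+\cdots$ and $H_{xy}=st\,u^2v^2z^2+\cdots$ are nonzero. Hence $K^+=I(u)$, $K^-=J(x)$, and~\eqref{eq:H} becomes
$$
K=H-\frac{H_uH_v}{H_{uv}}-\frac{H_xH_y}{H_{xy}}.
$$
By Lemma~\ref{lem:G}, the series $I(u)$ is symmetric in $s,t$ and in $x,y$, and $J(x)$ is symmetric in $s,t$ and in $u,v$.

Reverse-complement preserves $\des$, $\ides$ and both kinds of indecomposability. It exchanges $\lma$ with $\rmi$, and $\lmi$ with $\rma$. So the $\oplus$-indecomposable permutations contribute $I(v)$ when evaluated at $u=1$, and the $\ominus$-indecomposable ones contribute $J(y)$ when evaluated at $x=1$.

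A $\oplus$-decomposable permutation is uniquely a direct sum of at least two $\oplus$-indecomposable blocks. The statistics $\des$, $\ides$, $\lma$ and $\rmi$ add over the blocks, while $\lmi$ is that of the first block and $\rma$ that of the last. These permutations therefore contribute $I(u)I(v)/(1-I(1))$. In a skew sum, $\lmi$ and $\rma$ add, $\lma$ and $\rmi$ come from the first and last blocks, and each junction adds one to both $\des$ and $\ides$. So the $\ominus$-decomposable permutations contribute $st\,J(x)J(y)/(1-st\,J(1))$. No permutation is decomposable in both senses. Adding $K$ and the term $xyuvz$ for $n=1$ gives~\eqref{eq:F}.

By Lemma~\ref{lem:G} and the symmetries of $I$ and $J$, every term of~\eqref{eq:F} is invariant under each of the three exchanges. This proves Theorem~\ref{thm:sym}.
\end{proof}

\section{Final remarks}\label{sec:fin}

Theorem~\ref{thm:sym} gives every symmetry that permutes the six variables when $n\geq2$. The identity is the only permutation on which one of the six statistics vanishes, so any such symmetry fixes its monomial $x^ny^nuv$. It must therefore preserve the pairs $\{s,t\}$, $\{x,y\}$ and $\{u,v\}$.

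The formula for $\EXPO$ in~\cite{lk} cannot be used verbatim outside $\I_n(021)$. It sets $d_i=e_i$ at positive entries and excludes only zeros between equal positive entries. Position $4$ of $(0,0,2,0,1)$ would then be both exposed and an ascent, whereas a right-to-left minimum of a permutation is never a descent. This is why Definition~\ref{def:expo} is phrased as it is.

By Theorem~\ref{thm:main}(ii), $\Gamma$ takes $\RMI$ to $\RMA$ on every prefix. No bijection satisfying Theorem~\ref{thm:main}(i) takes $\EXPO$ to $\RMI$ on every prefix, even for the classes of Theorem~\ref{thm:lk}. Indeed, the preimage of $314652$ must have $\ZERO=\{1,3,4\}$, $\DIST=\{5,6\}$ and $\ASC=\{1,4,5\}$, so it begins with $(0,1,0,0,1)$. This prefix has $\EXPO=\{2,5\}$, while $31465$ has $\RMI=\{2,3,5\}$.

On the worked example of~\cite{lk}, $\Gamma$ gives the same permutation as the algorithm of Lin and Kim. We have not proved, and do not need, that the two maps agree on all of $\I_n(021)$. Finally, our proof of Theorem~\ref{thm:sym} is not bijective. It would be interesting to find an explicit involution of $\S_n$ that exchanges $\des$ and $\ides$ and preserves the number of records of each kind.

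\end{document}
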